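\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Multinets that are not limits of nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multinets are the configurations of lines with multiplicities that account for the first resonance variety of an arrangement. Falk and Yuzvinsky conjectured that every multinet in the complex projective plane is a degeneration of nets. We disprove this by constructing a rigid multinet of degree $12$ on $33$ lines. It cannot be reached from nets of higher degree by cancelling a squarefree common factor, either. We also show that the conjecture fails, for multinets without multiple lines, in every odd degree from $19$ on.
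\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a finite set of lines in the complex projective plane $\PP^2$, each with a positive integer multiplicity, and let $\A_1,\ldots,\A_k$ be a partition of $\A$ into $k\geq3$ classes. A {\em base point} is a point where lines of two different classes meet. These data form a {\em multinet} of degree $d$ if
\begin{enumerate}
\item[(a)] the multiplicities in each class add up to $d$;
\item[(b)] for each base point $p$, the total multiplicity $n_p$ of the lines of $\A_i$ through $p$ does not depend on $i$;
\item[(c)] the union of the lines in each class stays connected when the base points are removed.
\end{enumerate}
A multinet is a {\em net} if $n_p=1$ for all $p$. The incidences of a net with three classes are recorded by a Latin square of order $d$.

Falk and Yuzvinsky \cite{FaY} introduced multinets to describe the weights $\lambda$ for which the Orlik--Solomon algebra, with differential $\om_\lambda\wedge$, has cohomology in degree one. The components of the variety of such weights correspond to the multinets on subarrangements. Multinets also correspond to pencils of plane curves with irreducible general member and at least three members that are unions of lines. Unless all the lines are concurrent, $k$ is $3$ or $4$ \cite{PeY,Yuz2}. Nets whose Latin square is a group table are studied in \cite{Yuz1} and classified in \cite{KNP}. Other nets of small degree appear in \cite{Sti,Urz}.

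As an abstract incidence structure, a multinet comes from a net by identifying lines and points. Falk and Yuzvinsky conjectured that the same is true in the plane, that is, every multinet in $\PP^2$ is a degeneration of nets in $\PP^2$ \cite[Remark 4.11]{FaY}. The conjecture is posed again in \cite[Problem 2]{BaY}. The purpose of this paper is to show that it is false.

Our main example is short to write down. Put $\om=e^{2\pi i/3}$, $\varphi=(1+\sqrt5)/2$ and $r=\om\varphi$, and let
\begin{equation}\label{F}
\begin{gathered}
F_1=x^2(y^2-z^2)\prod_{\pm,\pm}(x\pm ry\pm r^{-1}z)\prod_{\pm,\pm}(x\pm r^{-1}y\pm rz),\\
F_2=F_1(y,z,x),\qquad F_3=F_1(z,x,y).
\end{gathered}
\end{equation}
The linear factors of these forms are the classes of a multinet $\W$ of degree $12$, with three double lines and thirty simple lines. We prove that every deformation of $\W$ comes from a change of coordinates, even when the double lines and the base points are allowed to split. So $\W$ is not a limit of nets (Theorem \ref{main}).

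The closest earlier work is that of Bartz and Yuzvinsky \cite{BaY}, continued in \cite{Bar}. They produce many multinets, called {\em induced}, as plane sections of a family of nets in $\PP^3$ from \cite{PeY}. An induced multinet is obtained from nets by moving the plane, but for special planes a squarefree common factor has to be cancelled, and the degree drops. This suggests a weaker form of the conjecture, in which such a cancellation is allowed. Theorem \ref{main} disproves that form too. In particular $\W$ is a multinet with multiple lines that is not induced; the existence of one is also asked about in \cite{BaY}. We do not decide whether $\W$ can be reached by cancelling a common factor with repeated lines.

In section 2 we make the notion of limit precise and construct $\W$. It is the pullback of one of the nets in $\PP^3$ by a quadratic map, chosen so that all eighteen planes of the net pull back to pairs of lines. We then locate its base points.

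In section 3 we prove rigidity. The simple base points survive any deformation, and they are numerous enough to force the quadratic map to deform as well. The discriminant of the corresponding linear system of conics is Cayley's four-nodal cubic surface, and the four nodes leave no freedom. A comparison of poles extends this first-order statement to all orders and disposes of the common factor.

In section 4 we turn to multinets without multiple lines. We show that certain induced multinets of degree $2n-1$, $n\geq10$, are not limits of nets of their own degree. This gives infinitely many counterexamples to the original conjecture. That section uses a theorem of Yuzvinsky \cite{Yuz1}; the rest of the paper is self-contained.

\section{Multinets and reducible conics}

From now on all multinets have three classes. We name a class by the product of the equations of its lines, taken with their multiplicities. The following facts are standard \cite{Yuz1,FaY}.

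\begin{lemma}\label{pencil}
\begin{enumerate}
\item[(i)] Let $F_1,F_2,F_3$ be pairwise coprime products of $d$ linear forms with $F_1+F_2+F_3=0$. Then conditions {\rm (a)} and {\rm (b)} hold, and $\sum_{p\in\ell}n_p=d$ for each line $\ell$ of the arrangement.
\item[(ii)] Let $F_1,F_2$ be products of $d$ linear forms that meet in $d^2$ distinct points. Suppose that some further lines each contain $d$ of these points, and that no two of them contain the same one. Then a single member of the pencil spanned by $F_1,F_2$ contains all these lines. In particular the classes of a net are linearly dependent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) All three forms vanish at a base point $p$, and the least of their orders there is attained at least twice. If it were attained exactly twice, two initial forms would be proportional, so two classes would share a line. The formula follows by restricting another class to $\ell$.

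(ii) On each of the lines $F_1$ and $F_2$ have the same zeros, so the line lies in a member of the pencil. Two of the lines meet outside $F_1=F_2=0$, so they lie in the same member.
\end{proof}

\begin{definition}\label{limit}
Let $(F_1,F_2,F_3)$ be a multinet of degree $d$, and let $\Phi$ be a product of linear forms. The multinet is a {\em limit of nets with fixed part $\Phi$} if there is a sequence of nets of degree $d+\deg\Phi$ whose lines converge, class by class and with multiplicities, to those of $\Phi F_1,\Phi F_2,\Phi F_3$. When $\Phi=1$ we call it a {\em limit of nets}.
\end{definition}

\noindent
The conjecture of Falk and Yuzvinsky says that every multinet is a limit of nets.

\begin{example}[\cite{PeY,BaY}]\label{induced}
The three terms of the identity
\begin{equation}\label{Qn}
(\xi_1^n-\xi_2^n)(\xi_3^n-\xi_4^n)+(\xi_1^n-\xi_3^n)(\xi_4^n-\xi_2^n)+(\xi_1^n-\xi_4^n)(\xi_2^n-\xi_3^n)=0
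\end{equation}
define three classes of $2n$ planes in $\PP^3$. Restrict them to any other plane and divide by the greatest common divisor $\Phi$. The multinets obtained in this way are the induced ones. A line that lies on planes of two classes lies on exactly one plane of each class. Hence $\Phi$ is squarefree, and a general plane gives a net of degree $2n$. So every induced multinet is a limit of nets with squarefree fixed part.
\end{example}

We will substitute quadratic forms for the $\xi_i$ in \eqref{Qn}, with $n=3$. Let
\[
\nu=r^2+r^{-2}=\frac{-3-i\sqrt{15}}2,\qquad\text{so that}\quad \nu^2+3\nu+6=0 .
\]
Put $q=x^2+y^2+z^2$ and
\begin{align*}
\xi_1&=q+\nu(yz+zx+xy), & \xi_2&=q+\nu(yz-zx-xy),\\
\xi_3&=q+\nu(-yz+zx-xy), & \xi_4&=q+\nu(-yz-zx+xy).
\end{align*}
These forms are a basis of $U=\langle q,yz,zx,xy\rangle$. The signed permutations of $x,y,z$ induce all permutations of the $\xi_i$. They also permute the forms \eqref{F} up to sign.

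\begin{lemma}\label{split}
Each of the eighteen conics $\xi_i-\zeta\xi_j$, with $i<j$ and $\zeta^3=1$, is a pair of distinct lines. The forms \eqref{F} are, up to a common scalar, the three terms of \eqref{Qn} for $n=3$. They are pairwise coprime and have sum zero.
\end{lemma}

\begin{proof}
Let $P=q+\nu yz$ and $Q=x(y+z)$, so that $\xi_1=P+\nu Q$ and $\xi_2=P-\nu Q$. Put $\sigma=r+r^{-1}$. Since $\sigma^2=\nu+2=-\nu^2/3$, we have
\[
\xi_1^3-\xi_2^3=2\nu Q(3P^2+\nu^2Q^2)=6\nu\,Q\,(P+\sigma Q)(P-\sigma Q),
\]
and
\[
P\pm\sigma Q=\bigl(x\pm(ry+r^{-1}z)\bigr)\bigl(x\pm(r^{-1}y+rz)\bigr).
\]
Changing the sign of $z$ gives the factorization of $\xi_4^3-\xi_3^3$. So the first term of \eqref{Qn} is $-36\nu^2F_1$. The substitution $(x,y,z)\mapsto(y,z,x)$ fixes $\xi_1$ and sends $\xi_2\mapsto\xi_3\mapsto\xi_4\mapsto\xi_2$, so it permutes the three terms cyclically. The absolute values of the coefficients of a linear factor determine its class, so the classes have no line in common.
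\end{proof}

Until section 4, $F_1,F_2,F_3$ are the forms \eqref{F} and $\A=\A_1\cup\A_2\cup\A_3$ is the set of their $33$ lines.

\begin{lemma}\label{quad}
Let $i,j,k$ be distinct, and let $\zeta^3=\zeta'^3=1$. The conics $\xi_i-\zeta\xi_j$, $\xi_j-\zeta'\xi_k$ and $\xi_i-\zeta\zeta'\xi_k$ are the three pairs of opposite sides of a quadrangle with four vertices in general position.
\end{lemma}

\begin{proof}
The conics are linearly dependent and belong to three different classes, so Lemma \ref{pencil}(i) applies with $d=2$. It suffices to see that they have no common singular point. The singular points of the six conics in the first class are $(0:1:\pm1)$ and $(\pm\sigma:1:\pm1)$, where $|\sigma|^2=|\nu+2|=2$. These satisfy $|y|=|z|\neq|x|$, while those in the second class satisfy $|z|=|x|\neq|y|$.
\end{proof}

\begin{proposition}\label{base}
The triple $\W=(F_1,F_2,F_3)$ is a multinet of degree $12$. A base point $p$ has $n_p=2$ if it lies on the triangle $xyz=0$, and $n_p=1$ otherwise. Each line of $\A$ contains at least six base points.
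\end{proposition}

\begin{proof}
Restricting $F_2$ to the line $x=0$, we find that the base points on this line are given by
\begin{equation}\label{side}
y/z\in\{0,\ \infty,\ \pm r,\ \pm r^{-1}\}.
\end{equation}
The other lines of $\A_1$ meet it where $y/z=\pm1$, $\pm r^2$ or $\pm r^{-2}$. So condition (c) holds, and $\W$ is a multinet by Lemmas \ref{pencil} and \ref{split}.

By \eqref{Qn}, $p$ is a base point exactly when three of the values $\xi_i^3(p)$ agree. The common value is not zero. Indeed, the solutions of $\xi_1=\xi_2=\xi_3$ are the three coordinate points and $(1,1,-1)$, where $\xi_1$ equals $1$ or $3-\nu$. So one conic $\xi_i-\zeta\xi_j$ passes through $p$ for each pair with $\xi_i^3(p)=\xi_j^3(p)$, and it is smooth at $p$ by Lemma \ref{quad}. Thus $n_p=1$ if exactly three cubes agree, and $n_p=2$ if all four do. The last assertion now follows from Lemma \ref{pencil}(i). The sides of the triangle are double lines, so the base points on them have $n_p=2$.

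Suppose that all four cubes agree at a point off the triangle. Two of the $\xi_i$ are then equal, say $\xi_1=\xi_2$. So the point is $(x,1,-1)$ with $x\neq0$, and
\[
\xi_1=x^2+2-\nu,\qquad \xi_3=x^2+2+\nu-2\nu x,\qquad \xi_4=x^2+2+\nu+2\nu x .
\]
Note that $\xi_3\neq\xi_4$. If one of them equals $\xi_1$, then $x=\pm1$ and $|3-\nu|=|3+3\nu|$. But the squares of these numbers are $24$ and $36$. Otherwise $\{\xi_3,\xi_4\}=\{\om\xi_1,\om^2\xi_1\}$. Then $\xi_1+\xi_3+\xi_4=0$ gives $3x^2+6+\nu=0$ and $\xi_1=-4\nu/3$, and $(\xi_3-\xi_4)^2=-3\xi_1^2$ gives $x^2=-1/3$. Hence $\nu=-5$, which is false.
\end{proof}

We call a base point {\em simple} if $n_p=1$. The next lemma will be used to deal with fixed parts.

\begin{lemma}\label{lines}
On any line $\ell\notin\A$, the rational function $F_1/F_2$ has degree at least two.
\end{lemma}

\begin{proof}
Suppose not. Each $F_i$ vanishes on $\ell$ to order $n_p$ at a base point $p\in\ell$, so each $F_i$ has at most one further zero on $\ell$, counted with multiplicity. Hence $\ell$ meets each of the three double lines in a base point.

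Write $\ell$ as $ax+by+cz=0$. If $abc\neq0$, then \eqref{side} shows that each of $|a/b|$, $|b/c|$, $|c/a|$ is $\varphi$ or $\varphi^{-1}$. This is impossible, since their product is $1$. So by \eqref{side} and symmetry we may assume that $\ell$ is $y=rz$. On this line $F_1/F_2$ is an even function of $x/z$. Its degree is therefore zero, and every zero of $F_2$ on $\ell$ is a base point. But $F_2(1,r,1)=0$, while
\[
F_1(1,r,1)=(r^2-1)\prod_{\pm,\pm}(1\pm r^2\pm r^{-1})\prod_{\pm,\pm}(1\pm1\pm r)
\]
is not zero, because $\varphi^2-\varphi^{-1}=2$ and $1<|r|<2$.
\end{proof}

\section{Rigidity of the multinet $\W$}

The goal of this section is the following statement about formal deformations.

\begin{theorem}\label{rigid}
Let $\Phi$ be a squarefree product of linear forms, possibly $1$. Let $G_1,G_2,G_3$ be products of linear forms with coefficients in $\C[[\ep]]$, such that
\[
G_1+G_2+G_3=0,\qquad G_i\equiv\Phi F_i \pmod\ep .
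\]
Then, after a linear change of coordinates over $\C[[\ep]]$, we have $G_iF_j=G_jF_i$ for all $i,j$.
\end{theorem}

We will deduce it from Proposition \ref{first} below, which treats the first order. Let $D=\C[\ep]/(\ep^2)$. A {\em lift} of a form or a point is a form or a point over $D$ that reduces to it modulo $\ep$. Angle brackets now denote spans over $D$. We use two consequences of Nakayama's lemma without comment. Vectors with independent reductions are a basis of a free direct summand. A map of free modules that is onto modulo $\ep$ has a free kernel, which reduces to the kernel of the reduced map.

\begin{lemma}\label{web}
Suppose the thirty simple lines of $\W$ are lifted in such a way that, for each simple base point $p$, the lifts of the three lines through $p$ contain a common lift of $p$. Then there are lifts $\wt\xi_i$ of the $\xi_i$ such that every $\wt\xi_i-\zeta\wt\xi_j$, with $i\neq j$ and $\zeta^3=1$, is a product of two linear forms. Each of the thirty lifted lines occurs among the factors.
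\end{lemma}

\begin{proof}
For $i\neq j$ put $C_{ij}=\xi_i-\om\xi_j$ and $E_{ij}=\xi_i-\xi_j$. The conic $C_{ij}$ consists of two simple lines; let $\wt C_{ij}$ be the product of their lifts. The conic $E_{ij}$ consists of a side of the triangle and a simple line $\lambda_{ij}$, whose lift we call $\wt\lambda_{ij}$.

Consider a quadrangle of Lemma \ref{quad} in which two of the three conics are of type $C$. Its vertices lift uniquely to common points of the two lifted conics. Four points in general position impose independent conditions on conics. So a conic over $D$ through the lifted vertices lies in the span of these two. We apply this in two ways.

First, for distinct $i,j,k$ we have $C_{ij}+\om C_{jk}+\om^2C_{ki}=0$. At a vertex of this quadrangle $\xi_i,\xi_j,\xi_k$ take three different values. On the triangle the four forms take at most two values; for instance $\xi_1=\xi_2$ and $\xi_3=\xi_4$ when $x=0$. So the vertices are simple base points, and $\wt C_{ki}$ passes through their lifts. We obtain a relation
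\begin{equation}\label{cyc}
\wt C_{ij}+u\,\wt C_{jk}+v\,\wt C_{ki}=0,\qquad u\equiv\om,\quad v\equiv\om^2\pmod\ep,
\end{equation}
where $u,v$ depend on $i,j,k$.

Let $\wt U=\langle\wt C_{12},\wt C_{23},\wt C_{34},\wt C_{41}\rangle$. Since $\om^4\neq1$, these generators reduce to a basis of $U$. By \eqref{cyc}, $\wt U$ contains $\wt C_{31},\wt C_{42},\wt C_{13},\wt C_{24}$. Modulo $\wt U$, the relations \eqref{cyc} then express each term of the sequence
\[
\wt C_{21},\ \wt C_{32},\ \wt C_{43},\ \wt C_{14},\ \wt C_{21}
\]
as the preceding term times a lift of $-\om$. Using $\om^4\neq1$ again, we see that $\wt U$ contains all twelve $\wt C_{ij}$.

The line $\lambda_{12}$ is $y+z=0$, and the restrictions of $q$, $yz$, $xy$ to it span all binary quadratic forms. Hence, for every $i\neq j$, the members of $\wt U$ divisible by $\wt\lambda_{ij}$ are the multiples of a single lift $\wt E_{ij}$ of $E_{ij}$.

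For the second application take the quadrangle of $C_{ik},C_{jk},E_{ij}$. The line $\lambda_{ij}$ meets the triangle only at the singular point of $E_{ij}$ and at a coordinate point, where all four $\xi$'s are equal. Neither point is a vertex. So the two vertices on $\lambda_{ij}$ are simple base points, and $\wt\lambda_{ij}$ contains their lifts. The product of $\wt\lambda_{ij}$ with the line joining the other two lifted vertices then lies in $\langle\wt C_{ik},\wt C_{jk}\rangle\subset\wt U$. It must be a unit times $\wt E_{ij}$. The same argument applies to $C_{ki},C_{kj},E_{ij}$, and so
\begin{equation}\label{edge}
\wt E_{ij}\in\langle\wt C_{ik},\wt C_{jk}\rangle,\qquad \wt E_{ij}\in\langle\wt C_{ki},\wt C_{kj}\rangle .
\end{equation}

The coefficients in the relations \eqref{cyc} and \eqref{edge} are units. It follows that $\langle\wt C_{12},\wt C_{23},\wt E_{13}\rangle$ contains, in turn, $\wt C_{31}$, $\wt C_{32}$, $\wt C_{21}$, $\wt C_{13}$, $\wt E_{12}$ and $\wt E_{23}$. So the nine conics with indices in $\{1,2,3\}$ span a hyperplane of $\wt U$, which reduces to the span of $\xi_1,\xi_2,\xi_3$. The other triples of indices behave in the same way. Choose a basis $\wt\xi_1,\ldots,\wt\xi_4$ of $\wt U$, lifting the $\xi_i$, for which these four hyperplanes are the coordinate hyperplanes. Up to units,
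\[
\wt C_{ij}=\wt\xi_i-\om(1+\ep c_{ij})\wt\xi_j,\qquad \wt E_{ij}=\wt\xi_i-(1+\ep e_{ij})\wt\xi_j,
\]
with complex numbers $c_{ij}$ and $e_{ij}=-e_{ji}$. Now \eqref{cyc} and \eqref{edge} become
\[
c_{ij}+c_{jk}+c_{ki}=0,\qquad e_{ij}=c_{ik}-c_{jk}=c_{kj}-c_{ki}.
\]
Writing each of $e_{ij},e_{jk},e_{ki}$ by means of the fourth index gives $e_{ij}+e_{jk}+e_{ki}=0$. So we can rescale the $\wt\xi_i$ to make every $e_{ij}$ zero. Then the $c_{ij}$ are all equal, and hence zero.
\end{proof}

We identify a quadratic form with its symmetric matrix. The restriction of the determinant to $U$ is the classical symmetric determinantal equation of Cayley's cubic surface; see \cite[Chapter 9]{Dol}.

\begin{lemma}\label{cayley}
Let $\wt\xi_i$ be lifts of the $\xi_i$ such that $\det(\wt\xi_i-\zeta\wt\xi_j)=0$ whenever $i\neq j$ and $\zeta^3=1$. After a change of coordinates that is the identity modulo $\ep$, and multiplication by a common unit, we have $\wt\xi_i=\xi_i$ for all $i$.
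\end{lemma}

\begin{proof}
Write $\wt\xi_i=\xi_i+\ep T(\xi_i)$, where $T$ is a linear map from $U$ to the space $S$ of all quadratic forms. Put
\[
t_1=x+y+z,\quad t_2=x-y-z,\quad t_3=-x+y-z,\quad t_4=-x-y+z .
\]
The squares $t_k^2$ are a basis of $U$, and
\begin{equation}\label{nodes}
4\nu\,t_k^2=(\nu+6)\,\xi_k+(\nu-2)\sum_{i\neq k}\xi_i .
\end{equation}

A linear vector field $\theta\in\mathfrak{gl}_3$ induces a map $U\to S/U$. The space $U$ consists of the forms in which $x^2,y^2,z^2$ have equal coefficients. So $\theta(t_k^2)=2t_k\theta(t_k)$ lies in $U$ only if $\theta(t_k)$ is proportional to $t_k$. If this holds for all $k$, then $\theta$ is scalar. Thus $\mathfrak{gl}_3\to{\rm Hom}(U,S/U)$ has rank $8$ and is onto. After a change of coordinates we may assume $T(U)\subset U$.

Define cubic forms $\Delta,\Delta'$ in $s_1,\ldots,s_4$ by $\det(\sum s_i\wt\xi_i)=\Delta+\ep\Delta'$. By hypothesis, each of them becomes a multiple of $s_i^3+s_j^3$ when the other two variables are set to zero. So each is a linear combination of $\sum s_i^3$ and the four squarefree monomials. The coefficient of $\sum s_i^3$ in $\Delta$ is $\det\xi_1=(1+\nu)(1-\nu/2)^2\neq0$. Multiplying the $\wt\xi_i$ by a common unit $1+\ep c$ adds $3c\Delta$ to $\Delta'$, so we may assume
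\[
\Delta'=s_1s_2s_3s_4\sum_i\kappa_i/s_i,\qquad\kappa_i\in\C .
\]
The differential of the determinant vanishes at any $3\times3$ matrix of rank one. Hence $\Delta'$ vanishes at the four points given by \eqref{nodes}. With $\rho=(\nu-2)/(\nu+6)$ this says
\[
\rho\,\kappa_k+\sum_{i\neq k}\kappa_i=0\qquad(1\leq k\leq4).
\]
The matrix of this system has eigenvalues $\rho-1$ and $\rho+3$, and $\rho$ is not real. Therefore $\Delta'=0$.

This means that $T$, viewed as a linear vector field on $U$, annihilates the determinant. By the Cauchy--Binet formula,
\[
\det\Bigl(\sum w_kt_k^2\Bigr)=16(w_1w_2w_3+w_1w_2w_4+w_1w_3w_4+w_2w_3w_4).
\]
Apply $T=\sum T_{kl}\,w_l\,\partial/\partial w_k$ to this cubic. The coefficient of $w_l^2w_m$ gives $\sum_{k\neq l,m}T_{kl}=0$ for all $m\neq l$, so $T$ is diagonal. The other coefficients show that any three diagonal entries have sum zero. Thus $T=0$.
\end{proof}

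For a line $\ell$ let $\alpha_\ell$ be an equation of $\ell$. If $\ell\in\A$, let $m_\ell$ be its multiplicity.

\begin{proposition}\label{first}
For $i=1,2,3$ let $a_i=\sum_{\ell\in\A_i}b_\ell/\alpha_\ell^{m_\ell}$, where $b_\ell$ is a form of degree $m_\ell$. If $\sum F_ia_i=0$, then there is $\theta\in\mathfrak{gl}_3$ with $a_i=\theta(F_i)/F_i$ for all $i$.
\end{proposition}

\begin{proof}
The forms $F_i(1+\ep a_i)$ have sum zero, and up to scalars they equal $\prod_{\ell\in\A_i}(\alpha_\ell^{m_\ell}+\ep b_\ell)$. This gives lifts of the simple lines. Let $p$ be a simple base point, and lift it to the intersection of the lifted lines from the first two classes. The third form vanishes there, and all but one of its factors are units there. So the hypothesis of Lemma \ref{web} holds.

A change of coordinates $1-\ep\theta$ subtracts $\theta(F_i)/F_i$ from $a_i$. By Lemmas \ref{web} and \ref{cayley}, we may therefore assume that each lifted simple line divides one of the original line pairs $\alpha_\ell\alpha_{\ell'}$. Then $\alpha_\ell$ divides $b_\ell\alpha_{\ell'}$, so $b_\ell/\alpha_\ell$ is constant. We are left with
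\[
a_1=b_1/x^2,\qquad a_2=b_2/y^2,\qquad a_3=b_3/z^2
\]
for some quadratic forms $b_i$. On each of the ten simple lines of $\A_1$ we have $F_1a_1=0$ and $F_2=-F_3$, so $a_2=a_3$ there. Hence the quartic $b_2z^2-b_3y^2$ is zero, and $a_2=a_3$ is a constant. The relation $\sum F_ia_i=0$ shows that $a_1$ is the same constant. A multiple of the Euler vector field accounts for it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $u_{ij}=G_iF_j/(G_jF_i)$. This is a power series in $\ep$ with constant term $1$, whose coefficients are rational functions on $\PP^2$. Suppose that, for some $h\geq1$ and all $i,j$,
\[
u_{ij}\equiv1+\ep^ha_{ij}\pmod{\ep^{h+1}} .
\]
We will find $\theta\in\mathfrak{gl}_3$ with $a_{ij}=\theta(F_i)/F_i-\theta(F_j)/F_j$. The change of coordinates $1-\ep^h\theta$ then makes $u_{ij}\equiv1$ modulo $\ep^{h+1}$. The product of these changes for $h=1,2,\ldots$ converges in ${\rm GL}_3(\C[[\ep]])$, and the theorem follows.

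We have $a_{ij}+a_{jk}=a_{ik}$. The relation $\sum G_i=0$ reads $F_1u_{13}+F_2u_{23}+F_3=0$, so
\begin{equation}\label{lin}
F_1a_{13}+F_2a_{23}=0 .
\end{equation}

We first bound the poles of $a_{ij}$. Fix a line $\ell$ and write $\alpha=\alpha_\ell$. Let $m_i$ be its multiplicity in $F_i$, and let $e\leq1$ be its multiplicity in $\Phi$. Let $G_{i\ell}$ be the product of the linear factors of $G_i$ that reduce to multiples of $\alpha$, scaled so that $G_{i\ell}\equiv\alpha^{m_i+e}$. Up to a factor in $\C[[\ep]]$, the series $u_{ij}$ is the product over all $\ell$ of
\[
u_{ij\ell}=\frac{G_{i\ell}\,\alpha^{m_j}}{G_{j\ell}\,\alpha^{m_i}} .
\]
The coefficients of $\log u_{ij\ell}$ have poles only along $\ell$, and poles along different lines cannot cancel. So those of order less than $h$ are constants. Thus $G_{i\ell}\alpha^{m_j}-c\,G_{j\ell}\alpha^{m_i}$ is divisible by $\ep^h$ for some unit $c\in\C[[\ep]]$. It follows that $a_{ij}$ is a finite sum, with one term for each line $\ell$, of functions
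\[
b/\alpha^{m_i+m_j+1},\qquad b\text{ a form of degree }m_i+m_j+1 .
\]
Let $b$ and $b'$ be the numerators belonging to $\ell$ in $a_{13}$ and $a_{23}$.

Suppose $\ell\notin\A$. Then $b$ and $b'$ are linear. Multiplying \eqref{lin} by $\alpha$ gives $F_1b+F_2b'=0$ on $\ell$. By Lemma \ref{lines}, $b$ and $b'$ vanish on $\ell$. So no $a_{ij}$ has a pole along $\ell$.

Suppose $\ell\in\A$. By symmetry we may take $\ell\in\A_1$; put $m=m_\ell$. Now \eqref{lin} gives
\[
(F_1/\alpha^m)\,b+F_2\,b'=0\qquad\text{on }\ell .
\]
At a base point $p\in\ell$, the restrictions of $F_1/\alpha^m$ and $F_2$ have orders $n_p-m$ and $n_p$. Hence $b(p)=0$. There are at least six such points, and $\deg b=m+1\leq3$. So $b$ and $b'$ vanish on $\ell$. Thus $a_{23}$ has no pole along $\ell$, and the terms of $a_{12}$ and $a_{13}$ belonging to $\ell$ differ by a constant and have poles of order at most $m$.

Collecting these terms and adjusting constants, we get $a_{ij}=a_i-a_j$ with $a_i$ as in Proposition \ref{first}. Equation \eqref{lin} becomes $\sum F_ia_i=0$, and the proposition supplies $\theta$.
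\end{proof}

\begin{theorem}\label{main}
The multinet $\W$ is not a limit of nets. More generally, it is not a limit of nets with any squarefree fixed part.
\end{theorem}

\begin{proof}
Suppose that nets of degree $N$ converge to $(\Phi F_1,\Phi F_2,\Phi F_3)$, with $\Phi$ squarefree. The classes of each net are linearly dependent by Lemma \ref{pencil}(ii). Up to a scalar, the only linear relation among the $\Phi F_i$ is that their sum is zero. So we can choose convergent equations for the lines such that the three products have sum zero and tend to the $\Phi F_i$.

Let $Z\subset(\C^3)^{3N}$ be the set of $3N$-tuples of pairwise independent linear forms whose three products have sum zero. This set is constructible, and the limit tuple lies in its closure. So there is an irreducible algebraic curve through the limit tuple whose general point lies in $Z$. A parametrized branch of this curve gives forms $G_i$ as in Theorem \ref{rigid}, with $G_1$ squarefree over $\C((\ep))$. But after a change of coordinates $G_1F_2=G_2F_1$, so $x^2$ divides $G_1$. This is a contradiction.
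\end{proof}

Combining Theorem \ref{main} with Example \ref{induced} gives the following.

\begin{corollary}
The multinet $\W$ has multiple lines and is not induced.
\end{corollary}

\section{Multinets without multiple lines}

In this section we take the fixed part to be $1$, and show that the conjecture also fails when all multiplicities are one. The examples are induced multinets in which one line has been cancelled, as in \cite{BaY}.

Fix $n\geq10$. Let $f_1=z-y$, $f_2=z$ and $f_3=z+y$. For each cyclic permutation $(i,j,k)$ of $(1,2,3)$ put
\[
P_k=x^n-f_k^n,\qquad R_k=(P_i-P_j)/y .
\]
Then $P_1R_1+P_2R_2+P_3R_3=0$. The lines of $P_k$ are $x=\zeta f_k$ with $\zeta^n=1$. The lines of $R_k$ are $f_i=\zeta f_j$ with $\zeta^n=1$, $\zeta\neq1$, and they pass through $o=(1:0:0)$.

\begin{lemma}\label{light}
The triple $(P_1R_1,P_2R_2,P_3R_3)$ is a multinet of degree $2n-1$ without multiple lines. We have $n_o=n-1$, and all other base points are simple.
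\end{lemma}

\begin{proof}
On a line of $R_k$ we have $|f_i|=|f_j|$. So the real part of $z/y$ there is $-\frac12$, $0$, $\frac12$ for $k=1,2,3$ respectively. It follows that all the lines are distinct, and Lemma \ref{pencil}(i) applies. A point $p\neq o$ lies on at most one line of $R_1R_2R_3$. If it were a base point with $n_p\geq2$, it would lie on two lines of $P_i$ for two values of $i$, which forces $x=y=z=0$. Finally, a line of $P_k$ meets every other line of its class away from $o$, and hence not in a base point. This gives (c).
\end{proof}

In the dual plane, a net of degree $n$ becomes three disjoint sets of $n$ points. A line that meets two of the sets contains exactly one point from each of the three. We call these $n^2$ lines {\em transversals}.

\begin{theorem}[Yuzvinsky \cite{Yuz1}]\label{cubic}
If the Latin square of a net in $\PP^2$ is the table of a cyclic group of order $n\geq10$, then the $3n$ dual points lie on a cubic curve, possibly reducible.
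\end{theorem}

The reducible cases are well known (compare \cite{KNP}); we include the short argument.

\begin{lemma}\label{types}
If the cubic in Theorem \ref{cubic} contains a line, then either each class is collinear, or one class is collinear and the other two lie on a smooth conic.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a line in the cubic. A transversal that is not a component meets the cubic only in its three points of the net. So at least $n^2-3$ transversals pass through points of the net on $\Lambda$. If $\Lambda$ met two classes, there would be only $3n-2$ of them. If it met one class and omitted a point of that class, there would be at most $n^2-n$. So $\Lambda$ contains one whole class and no other point of the net. The other two classes lie on the residual conic. If that conic is singular, apply the same argument to its lines.
\end{proof}

\begin{theorem}\label{family}
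For $n\geq10$, the multinet of Lemma \ref{light} is not a limit of nets.
\end{theorem}

\begin{proof}
Suppose that there is a net sufficiently close to it, with classes $P_k'R_k'$. Label its lines in the same way as the nearby lines of the multinet. The three lines through a simple base point $p$ remain concurrent. Indeed, two of them meet near $p$, and only one line of the third class passes near $p$. So the lines of $P_i'$ and $P_j'$ with labels $\zeta\neq\zeta'$ meet on the line of $R_k'$ with label $\zeta'/\zeta$. Also, the three lines of $P_1',P_2',P_3'$ with label $\zeta$ meet in a point $v_\zeta$.

By Lemma \ref{pencil}(ii), some member of the pencil spanned by $P_i'$ and $P_j'$ is the product of $R_k'$ and one more line. The points $v_\zeta$ are not on $R_k'$, so this line contains them all. It is therefore the same line $L$ for all $k$, and it is not a line of the net. For each $k$ we obtain a net $(P_i',P_j',LR_k')$ of degree $n$ with a cyclic Latin square.

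Pass to the dual plane, keeping the same letters. Theorem \ref{cubic} and Lemma \ref{types} apply to the three nets
\[
N_k=(P_i',\ P_j',\ R_k'\cup\{L\}).
\]
The line dual to $v_1$ contains four distinct points: $L$, and a point $p_k\in P_k'$ for each $k$.

We claim that $P_1'$ is collinear. If it is not, then each of $N_2$ and $N_3$ puts it on an irreducible curve of degree two or three. Since $n\geq10$, B\'ezout's theorem shows that these are the same curve $C$. If $C$ is a cubic, it contains the four collinear points $L,p_1,p_2,p_3$, which is impossible. So $C$ is a conic. It contains $P_2'$ or $R_3'\cup\{L\}$, and it contains $P_3'$ or $R_2'\cup\{L\}$. As it contains $p_1$, it contains at most one of $L,p_2,p_3$. Hence it contains both $R_3'\cup\{L\}$ and $R_2'\cup\{L\}$.

The points of $P_2'$ are off $C$, since each lies on a transversal with two other points on $C$. Projection from such a point is an involution of $C$ that exchanges $P_1'$ and $R_3'\cup\{L\}$. The products of two of these involutions act on $P_1'$ by multiplying the labels by $n$-th roots of unity, and every root occurs. The images of $L$ under these products make up $R_3'\cup\{L\}$. The same statements hold for $P_3'$ and $R_2'\cup\{L\}$. An automorphism of $C$ is determined by its action on $P_1'$, so the two sets of products coincide. Thus $R_2'=R_3'$, a contradiction. This proves the claim.

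By symmetry every $P_k'$ is collinear. Theorem \ref{cubic} and Lemma \ref{types} now show that $R_k'\cup\{L\}$ lies on a line $\Lambda_k$. These three lines are distinct, because the $R_k'$ lie in different classes of a net. A transversal through a point of $R_k'$ and a point of $P_i'$ has its third point in $P_j'$, and conversely. So a transversal through points of two of the sets $R_k'$ meets the third.

Choose a line at infinity through $L$, different from the $\Lambda_k$, so that the $\Lambda_k$ become parallel. Project $\Lambda_1$ to $\Lambda_2$ from one point of $R_3'$, and project back from another. The composite is a nonzero translation of $\Lambda_1$ that preserves the finite nonempty set $R_1'$. This is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} Bartz, J.: Induced and complete multinets, in Configuration Spaces: Geometry, Topology and Representation Theory, Springer, 2016, pp.~213--231.

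\bibitem{BaY} Bartz, J., Yuzvinsky, S.: Multinets in $\mathbb P^2$, in Bridging Algebra, Geometry, and Topology, Springer Proc. Math. Stat. {\bf 96}, 2014; arXiv:1312.2987.

\bibitem{Dol} Dolgachev, I.: Classical Algebraic Geometry: A Modern View, Cambridge University Press, 2012.

\bibitem{FaY} Falk, M., Yuzvinsky, S.: Multinets, resonance varieties, and pencils of plane curves, Compositio Math. {\bf 143} (2007), 1069--1088; arXiv:math/0603166.

\bibitem{KNP} Korchm\'aros, G., Nagy, G. P., Pace, N.: 3-nets realizing a group in a projective plane, J. Algebraic Combin. {\bf 39} (2014), 939--966.

\bibitem{PeY} Pereira, J. V., Yuzvinsky, S.: Completely reducible hypersurfaces in a pencil, Adv. Math. {\bf 219} (2008), 672--688.

\bibitem{Sti} Stipins, J.: Old and new examples of $k$-nets in $\mathbb P^2$, arXiv:math/0701046.

\bibitem{Urz} Urz\'ua, G.: On line arrangements with applications to 3-nets, Adv. Geom. {\bf 10} (2010), 287--310.

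\bibitem{Yuz1} Yuzvinsky, S.: Realization of finite abelian groups by nets in $\mathbb P^2$, Compositio Math. {\bf 140} (2004), 1614--1624.

\bibitem{Yuz2} Yuzvinsky, S.: A new bound on the number of special fibers in a pencil of curves, Proc. Amer. Math. Soc. {\bf 137} (2009), 1641--1648.

\end{thebibliography}
\end{document}
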